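\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\gr}{\mathscr{E}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\acf}{\mathscr{B}}
\newcommand{\lbf}{\mathscr{L}}
\newcommand{\lspace}{(\gr,\lbf,\acf)}
\newcommand{\tight}{\mathsf{T}}

\begin{document}

\title[The diagonal of a labelled space C*-algebra]{A short proof of the spectrum theorem for the diagonal of a labelled space C*-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boava, de Castro and Mortari identified the spectrum of the diagonal in the C*-algebra of a labelled space with the tight spectrum of an associated inverse semigroup. We prove their theorem, under the same hypotheses, directly from the definitions. A representation on pairs consisting of a word and a vertex shows that the generating projections do not vanish. An argument on word length and an eigenvalue computation then give the two inclusions between the spectra. No description of the tight filters is needed.
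\end{abstract}

\maketitle

\section{Introduction}

The range projections of paths generate a commutative C*-subalgebra of a graph C*-algebra, known as its \emph{diagonal}. Webster proved that the spectrum of the diagonal is the boundary path space of the graph \cite{Webster}. For more general combinatorial C*-algebras, the natural candidate for this boundary is the \emph{tight spectrum}, a space that Exel attached to every semilattice with zero \cite{Exel}.

The C*-algebras of labelled spaces are due to Bates and Pask \cite{BP}, and received their present definition in \cite{BCP}. Boava, de Castro and Mortari associated an inverse semigroup with a labelled space \cite{BCM1} and proved that its tight spectrum is the spectrum of the diagonal \cite[Theorem 6.9]{BCM2}. Their proof starts from the classification of tight filters in \cite{BCM1}. It then develops operations that cut and glue these filters, in order to build a representation. Finally, following Webster, it estimates norms by decomposing elements of the diagonal into orthogonal projections. Kang's version of the theorem for generalized Boolean dynamical systems uses the same decomposition \cite[Section 3]{Kang}. The diagonal can also be read off from a groupoid model for the whole C*-algebra. The models in \cite{BCM3,CK} again depend on a description of the tight filters, while that of Carlsen, Ortega and Pardo \cite{COP} is obtained after realizing the algebra as the C*-algebra of a topological graph.

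Our aim is to prove the theorem without finding out what the tight filters are. We use no infinite paths, ultrafilters, groupoids or uniqueness theorems, and we quote nothing beyond elementary C*-algebra theory.

Sections \ref{sec:prelim} and \ref{sec:algebra} contain the definitions and the multiplication rule for the projections that span the diagonal. In Section \ref{sec:rep} we show that these projections are non-zero. Section \ref{sec:diag} contains the two inclusions between the spectra and the main result, Theorem \ref{thm:main}. The example in Section \ref{sec:example} shows that its hypothesis on relative complements cannot be dropped.

Each step has precedents. Dividing a Fock representation by its defect projections is a classical idea \cite{Evans,Pimsner} (see also \cite[Section 3]{Katsura}), and Theorem \ref{thm:nonzero} is known from \cite[Theorem 5.3]{BCM2} and from the Cuntz--Pimsner picture in \cite{BCP}. The closest relatives of Proposition \ref{prop:tight} are \cite[Proposition 6.1]{BCM2}, which relies on the classification of tight filters, and the proof in \cite[Section 7]{COP} that a canonical representation is tight, which goes through an analysis of finite covers. A test idempotent like the one in Proposition \ref{prop:extend} is constructed case by case in \cite[Lemma 6.5]{BCM2}. We take it straight from the definition of tightness, as Exel does in proving that ultrafilters are dense in the tight spectrum \cite[Theorem 12.9]{Exel}. What is offered here is an elementary form of each step, in which the general theory behind it is no longer required.

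\section{Preliminaries}\label{sec:prelim}

The definitions are those of \cite{BCM2}. No set is assumed to be countable.

\subsection{Labelled spaces}

Let $\gr=(\gr^0,\gr^1,r,s)$ be a directed graph and let $\lbf:\gr^1\to\alf$ be a surjection onto an alphabet $\alf$. A path $e_1\cdots e_n$, where $r(e_i)=s(e_{i+1})$, has label $\lbf(e_1)\cdots\lbf(e_n)$. A \emph{sink} is a vertex that emits no edge. We write $\alf^*$ for the set of finite words, $\omega$ for the empty word and $|\alpha|$ for the length of $\alpha$. Two words are \emph{comparable} if one of them is a prefix of the other.

For $A\subseteq\gr^0$ and $\alpha\neq\omega$, let $r(A,\alpha)$ be the set of endpoints of the paths that start in $A$ and have label $\alpha$. Put $r(A,\omega)=A$ and $r(\alpha)=r(\gr^0,\alpha)$. Then
\begin{equation}\label{eq:range}
r(r(A,\alpha),\beta)=r(A,\alpha\beta),\qquad r(A\cup B,\alpha)=r(A,\alpha)\cup r(B,\alpha).
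\end{equation}
The set of letters emitted by $A$ is
\[\lbf(A\gr^1)=\{a\in\alf \mid r(A,a)\neq\emptyset\},\]
and it is empty exactly when $A$ consists of sinks.

Let $\acf$ be a family of subsets of $\gr^0$ that contains $\emptyset$ and every $r(\alpha)$ with $\alpha\neq\omega$, and is closed under $\cap$, $\cup$ and the maps $A\mapsto r(A,\alpha)$. The triple $\lspace$ is called a \emph{labelled space}. It is \emph{weakly left-resolving} if
\begin{equation}\label{eq:wlr}
r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha)\qquad (A,B\in\acf,\ \alpha\in\alf^*).
\end{equation}
Throughout the paper, $\lspace$ is a weakly left-resolving labelled space. We set $\acf_\alpha=\{A\in\acf\mid A\subseteq r(\alpha)\}$. A set $A\in\acf$ is \emph{regular} if $\lbf(A\gr^1)$ is finite and non-empty, and no non-empty $B\in\acf$ with $B\subseteq A$ consists of sinks.

\subsection{Characters}

Let $E$ be a semilattice with zero, written multiplicatively, so that $y\leq x$ means $yx=y$. A \emph{character} of $E$ is a non-zero multiplicative map $\phi:E\to\{0,1\}$ with $\phi(0)=0$. A \emph{cover} for $x\in E$ is a set $Z\subseteq\{z\in E\mid z\leq x\}$ such that each non-zero $y\leq x$ has $yz\neq0$ for some $z\in Z$.

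A character $\phi$ is \emph{tight} if $\bigvee_{z\in Z}\phi(z)=\phi(x)$ whenever $Z$ is a finite cover for $x$. Since $z\leq x$ implies $\phi(z)\leq\phi(x)$, this says that
\begin{equation}\label{eq:tight}
\text{if $\phi(x)=1$, then $\phi$ does not vanish identically on any finite cover for $x$.}
\end{equation}
The tight characters, with the topology of pointwise convergence, form the \emph{tight spectrum} of $E$. (In \cite{BCM2}, a tight character $\phi$ is identified with the filter $\phi^{-1}(1)$.)

\subsection{The inverse semigroup of a labelled space}

The inverse semigroup $S$ of \cite{BCM1} consists of $0$ and the triples $(\alpha,A,\beta)$ with $\emptyset\neq A\in\acf_\alpha\cap\acf_\beta$. Only its idempotents enter the theorem. Abbreviating $(\alpha,A,\alpha)$ to $(\alpha,A)$, they are
\[E(S)=\{(\alpha,A)\mid\alpha\in\alf^*,\ \emptyset\neq A\in\acf_\alpha\}\cup\{0\}.\]
With the convention that $(\alpha,\emptyset)=0$, their product is given by
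\begin{equation}\label{eq:product}
(\alpha,A)(\alpha\gamma,B)=(\alpha\gamma,B)(\alpha,A)=(\alpha\gamma,\,r(A,\gamma)\cap B),
\end{equation}
and $(\alpha,A)(\beta,B)=0$ if $\alpha$ and $\beta$ are not comparable. This is indeed a semilattice: by \eqref{eq:range} and \eqref{eq:wlr}, the injective map $(\alpha,A)\mapsto\{(\alpha\gamma,v)\mid\gamma\in\alf^*,\ v\in r(A,\gamma)\}$ turns products into intersections.

We call $\alpha$ the \emph{word} of a non-zero element $x=(\alpha,A)$, and $|x|=|\alpha|$ its \emph{length}. The tight spectrum of $E(S)$ is denoted by $\tight$.

\section{C*-algebras of labelled spaces}\label{sec:algebra}

\begin{definition}[\cite{BCP}; \cite{BCM2}, Definition 3.1]\label{def:algebra}
The C*-algebra $C^*\lspace$ is universal for projections $p_A$ ($A\in\acf$) and partial isometries $s_a$ ($a\in\alf$) such that
\begin{enumerate}[(i)]
\item $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
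\item $p_As_a=s_ap_{r(A,a)}$;
\item $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\neq b$;
\item $p_A=\sum_{a\in\lbf(A\gr^1)}s_ap_{r(A,a)}s_a^*$ for every regular set $A$.
\end{enumerate}
\end{definition}

Write $s_{a_1\cdots a_n}=s_{a_1}\cdots s_{a_n}$, and let $s_\omega=1$ in the unitization. For $x=(\alpha,A)\in E(S)$ put
\[q_x=s_\alpha p_As_\alpha^*,\]
so that $q_0=0$. The \emph{diagonal} $\Delta$ is the C*-subalgebra generated by the $q_x$. Its spectrum $\widehat\Delta$ is the space of non-zero homomorphisms $\Delta\to\mathbb{C}$, with the weak* topology.

\begin{lemma}\label{lem:mult}
We have $s_\alpha^*s_\alpha p_A=p_A$ for $A\in\acf_\alpha$, and $q_xq_y=q_{xy}$ for $x,y\in E(S)$. In particular, the $q_x$ are commuting projections whose span is dense in $\Delta$.
\end{lemma}

\begin{proof}
By induction, (i)--(iii) give $p_As_\gamma=s_\gamma p_{r(A,\gamma)}$ for every word $\gamma$, and $s_\alpha^*s_\alpha=p_{r(\alpha)}$ for $\alpha\neq\omega$. This proves the first claim, and also that
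\[q_{(\alpha,A)}q_{(\alpha\gamma,B)}=s_\alpha p_As_\gamma p_Bs_{\alpha\gamma}^*=s_{\alpha\gamma}p_{r(A,\gamma)\cap B}s_{\alpha\gamma}^*.\]
Taking adjoints gives the product in the other order. Two incomparable words $\alpha$ and $\beta$ have prefixes $\gamma a$ and $\gamma b$ with $a\neq b$. Since $s_{\gamma a}^*s_{\gamma b}=s_a^*s_bp_{r(\gamma b)}=0$, we get $s_\alpha^*s_\beta=0$, and so $q_{(\alpha,A)}q_{(\beta,B)}=0$.
\end{proof}

\section{Representations}\label{sec:rep}

To see that $q_x\neq0$ for $x\neq0$, we write down operators that satisfy (i)--(iii), and check that imposing (iv) kills none of the projections. On $\ell^2(\alf^*\times\gr^0)$, with basis $\{\delta_{\alpha,v}\}$, define
\[V_a\delta_{\alpha,v}=\delta_{a\alpha,v},\qquad
P_A\delta_{\alpha,v}=\begin{cases}\delta_{\alpha,v}&\text{if }v\in r(A,\alpha),\\0&\text{otherwise,}\end{cases}\qquad
S_a=V_aP_{r(a)}\]
for $a\in\alf$ and $A\in\acf$.

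\begin{proposition}\label{prop:fock}
The projections $P_A$ and the partial isometries $S_a$ satisfy relations \textup{(i)--(iii)} of Definition \ref{def:algebra}. If $A$ is regular, then
\[D_A=P_A-\sum_{a\in\lbf(A\gr^1)}S_aP_{r(A,a)}S_a^*\]
is the projection onto $\ell^2(\{\omega\}\times A)$.
\end{proposition}

\begin{proof}
Relation (i) follows from \eqref{eq:range} and \eqref{eq:wlr}. The $V_a$ are isometries with orthogonal ranges, which gives (iii). The identity $r(A,a\alpha)=r(r(A,a),\alpha)$ says that $P_AV_a=V_aP_{r(A,a)}$. This gives (ii), and also
\[S_aP_{r(A,a)}S_a^*=V_aP_{r(A,a)}V_a^*=P_AV_aV_a^*,\]
which is zero if $a\notin\lbf(A\gr^1)$. Now $V_aV_a^*$ projects onto the span of the $\delta_{\alpha,v}$ whose word begins with $a$. Hence $D_A$ is the part of $P_A$ that lives on the empty word.
\end{proof}

\begin{theorem}\label{thm:nonzero}
If $(\alpha,A,\beta)\in S\setminus\{0\}$, then $s_\alpha p_As_\beta^*\neq0$. In particular, $q_x\neq0$ for every non-zero $x\in E(S)$.
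\end{theorem}

\begin{proof}
By Lemma \ref{lem:mult}, $s_\alpha^*(s_\alpha p_As_\beta^*)s_\beta=p_A$, so it is enough to show that $p_A\neq0$. Let $\mathcal{T}$ be the C*-algebra generated by all the $P_B$ and $S_a$, and let $J$ be the closed ideal of $\mathcal{T}$ generated by the $D_B$ with $B$ regular. Relations (i)--(iv) hold in $\mathcal{T}/J$, so by universality it is enough to show that $P_A\notin J$.

Define the \emph{height} of $\delta_{\gamma,v}$ to be $|\gamma|$ if $v$ lies in some regular set, and $\infty$ otherwise. Each of the operators $P_B$, $S_a$, $S_a^*$ sends a basis vector to zero or to a basis vector, and lowers its height by at most one. By Proposition \ref{prop:fock}, each $D_B$ kills all basis vectors of positive height. Thus, if $U$ and $W$ are (possibly empty) products of the generators and their adjoints, then $UD_BW$ kills every basis vector whose height exceeds the number of factors of $W$. Such elements span a dense subspace $J_0$ of $J$. So each $R\in J_0$ kills all basis vectors of sufficiently large height.

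On the other hand, for every $n$ the projection $P_A$ fixes a basis vector of height at least $n$. This is clear if $r(A,\gamma)\neq\emptyset$ for arbitrarily long words $\gamma$. Otherwise, take $\gamma$ of maximal length with $C=r(A,\gamma)\neq\emptyset$. Then $C\in\acf$ consists of sinks. If $B$ is regular, then $B\cap C\in\acf$ is a set of sinks contained in $B$, and is therefore empty. So for $v\in C$, the vector $\delta_{\gamma,v}$ has infinite height and is fixed by $P_A$.

It follows that $\|P_A-R\|\geq1$ for all $R\in J_0$, and hence that $P_A\notin J$.
\end{proof}

\section{The diagonal C*-subalgebra}\label{sec:diag}

In this section we also assume that $\acf$ is closed under relative complements.

\begin{proposition}\label{prop:tight}
If $\varphi\in\widehat\Delta$, then $\phi(x)=\varphi(q_x)$ defines a tight character of $E(S)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mult}, $\phi$ is a character. Suppose that \eqref{eq:tight} fails, so that $\phi(x)=1$ and $\phi$ vanishes on a finite cover $Z$ for $x$. We may assume that $0\notin Z$. The set
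\[Y=\{y\leq x\mid\phi(y)=1\}\]
contains $x$. We show that each element of $Y$ is shorter than some element of the finite set $Z$, and also shorter than some element of $Y$. This is impossible.

Let $y=(\alpha,A)\in Y$. If $z\in Z$ and $|z|\leq|\alpha|$, then $yz=(\alpha,C)$ for some $C\in\acf$ with $C\subseteq A$, possibly empty. By (i), $q_{(\alpha,A\setminus C)}=q_y-q_{yz}$. Since $\phi(yz)=0$, the element $(\alpha,A\setminus C)$ lies in $Y$, and its product with $z$ is zero. After shrinking $A$ in this way finitely many times, which leaves $\alpha$ unchanged, we may assume that $yz=0$ for all $z\in Z$ with $|z|\leq|\alpha|$.

Now let $0\neq w\leq y$. As $Z$ covers $x$, there is $z\in Z$ with $wz\neq0$. Then $yz\neq0$, so the word of $z$ is $\alpha\gamma$ for some $\gamma\neq\omega$. We apply this to three choices of $w$.
\begin{enumerate}[(a)]
\item If $w=y$, we find that $y$ is shorter than an element of $Z$.
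\item If $w=(\alpha a,r(A,a))$ with $a\in\lbf(A\gr^1)$, then $wz\neq0$ forces $\gamma$ to begin with $a$. Distinct letters thus need distinct elements of $Z$, and $\lbf(A\gr^1)$ is finite.
\item If $w=(\alpha,B)$ with $B\in\acf$ and $\emptyset\neq B\subseteq A$, then $wz\neq0$ forces $r(B,\gamma)\neq\emptyset$. So $B$ does not consist of sinks. Taking $B=A$ shows that $\lbf(A\gr^1)\neq\emptyset$.
\end{enumerate}
By (b) and (c), the set $A$ is regular, and relation (iv) gives
\[1=\phi(y)=\sum_{a\in\lbf(A\gr^1)}\phi\big((\alpha a,r(A,a))\big).\]
Hence some $(\alpha a,r(A,a))$ belongs to $Y$, and it is longer than $y$.
\end{proof}

\begin{proposition}\label{prop:extend}
If $\phi\in\tight$, then there is a unique $\varphi\in\widehat\Delta$ with $\varphi(q_e)=\phi(e)$ for all $e\in E(S)$.
\end{proposition}

\begin{proof}
Let $d=\sum_{e\in F}\lambda_eq_e$, where $F\subseteq E(S)$ is finite and $\lambda_e\in\mathbb{C}$. Adding a term with coefficient zero if necessary, we may assume that $\phi(e)=1$ for some $e\in F$. Let $x$ be the product of all such $e$. Then $\phi(x)=1$, while $\phi$ vanishes on
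\[Z=\{xe\mid e\in F,\ \phi(e)=0\}.\]
By \eqref{eq:tight}, $Z$ is not a cover for $x$, so there is a non-zero $y\leq x$ with $zy=0$ for all $z\in Z$. For $e\in F$ we then have $ey=y$ if $\phi(e)=1$, and $ey=0$ if $\phi(e)=0$. Therefore
\[dq_y=\Big(\sum_{e\in F}\lambda_e\phi(e)\Big)q_y.\]
Since $q_y\neq0$ by Theorem \ref{thm:nonzero}, it follows that $\big|\sum_{e\in F}\lambda_e\phi(e)\big|\leq\|d\|$.

Thus $q_e\mapsto\phi(e)$ extends to a well-defined contractive linear functional on the span of the $q_e$. It is non-zero and, by Lemma \ref{lem:mult}, multiplicative. Its unique continuous extension to $\Delta$ is the required $\varphi$.
\end{proof}

\begin{theorem}[\cite{BCM2}, Theorem 6.9]\label{thm:main}
For every weakly left-resolving labelled space $\lspace$ with $\acf$ closed under relative complements, the map $\Phi:\widehat\Delta\to\tight$ given by
\[\Phi(\varphi)(\alpha,A,\alpha)=\varphi(s_\alpha p_As_\alpha^*)\]
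is a homeomorphism.
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{prop:tight} and bijective by Proposition \ref{prop:extend}. The elements of $\widehat\Delta$ have norm one and the $q_x$ span a dense subspace of $\Delta$. So a net $(\varphi_i)$ converges to $\varphi$ in $\widehat\Delta$ if and only if $\varphi_i(q_x)\to\varphi(q_x)$ for every $x\in E(S)$, that is, if and only if $\Phi(\varphi_i)\to\Phi(\varphi)$ in $\tight$.
\end{proof}

\section{An example}\label{sec:example}

Relative complements were used only once, to shrink $A$ in the proof of Proposition \ref{prop:tight}. With Definition \ref{def:algebra} as it stands, the theorem fails without them. A related failure, that of gauge-invariant uniqueness, is discussed in the appendix of \cite{BCP}.

\begin{example}
Let $\gr$ have two vertices $u$ and $v$, and one loop at each, both labelled $a$. The family $\acf=\{\emptyset,\{u\},\{u,v\}\}$ gives a weakly left-resolving labelled space, because $r(A,a)=A$ for every $A$.

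In $E(S)$, a product of non-zero elements is non-zero. So $\{xy\}$ is a cover for $x$ whenever $x,y\neq0$, and a tight character must equal $1$ on every non-zero element. Hence $\tight$ is a single point.

However, $s_a\mapsto1$ and $p_A\mapsto1_A$ define a homomorphism from $C^*\lspace$ to the algebra of functions on $\{u,v\}$. Thus $p_{\{u\}}$ and $p_{\{u,v\}}-p_{\{u\}}$ are non-zero orthogonal projections in $\Delta$, and $\widehat\Delta$ has at least two points.
\end{example}

\end{document}
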